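# Exact regularity below the boundary term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun proved that if the top cohomology of a tiling space has dimension $k$, then the counts of $k$ patches determine the count of every other patch, up to an error of the size of the boundary. For linearly repetitive tilings of $\mathbb R^d$, $d\ge2$, we reduce this error by a power of the radius on balls and other positively curved convex regions. No spectral hypothesis is needed. For self-similar tilings we find the exact order of the discrepancy on balls in a range extending below the boundary order, and we find the least possible number of control patches. We also settle the critical case of the bounded displacement problem for these tilings. A conjecture of Kelly and Sadun is proved for self-similar tilings and disproved in general.

## 1. Introduction

Let $\Omega$ be a minimal space of tilings of $\mathbb R^d$ by polytopes, with finite local complexity and $d\ge2$. Mark an interior point in each prototile and distinguish one tile in each patch. For $T\in\Omega$, let $N_P(E)$ be the number of occurrences of the patch $P$ whose distinguished tile has its marked point in $E$. Put $H=\check H^d(\Omega;\mathbb C)$. Implied constants never depend on $T$ or on the position or scale of a region.

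### Previous results

Suppose that $\dim H=k<\infty$, and choose patches $P_1,\dots,P_k$ whose indicator classes form a basis of $H$. Let $c_i(P)\in\mathbb Q$ be the coordinates of the class of $P$. Sadun's main theorem [S1, Theorem 1] says that
$$e(P,E)=N_P(E)-\sum_i c_i(P)N_{P_i}(E)$$
is bounded by a constant times the size of $\partial E$. On a ball of radius $R$ this bound is $O(R^{d-1})$.

For self-similar tilings with linear expansion $\lambda$, Sadun deduced a rate of convergence to patch frequencies [S1, Theorem 3]. Related and sharper estimates are due to Solomon [So], Aliste-Prieto–Coronel–Gambaudo [ACG], Bufetov–Solomyak [BS] and Schmieding–Treviño [ST]. They describe the effect of eigenvalues of modulus greater than $\lambda^{d-1}$. Their error terms are at least of order $R^{d-1}$, with additional logarithms at the critical modulus $\lambda^{d-1}$.

Smaller errors are known for special sets that admit a Poisson summation formula. These include lattices, Fourier quasicrystals [EL], and the vertices of Penrose tilings [HL]. The exponents in those cases are better than the general one below. Roca [R] obtained mean-square estimates for self-similar tilings of arbitrary spectral type. Our estimates hold for every tiling and every centre.

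Solomon [So] decided when a substitution tiling is a bounded displacement of a lattice, except at the critical modulus. There the substitution matrix does not determine the answer [FSS]. Kelly and Sadun [KS, Conjecture 1.4] conjectured that every well-balanced class is asymptotically negligible (both terms are defined below). They proved this in dimension one and for canonical codimension-one projection tilings, and announced work on substitutions.

### New results

The space $\Omega$ is *linearly repetitive* if there is $K$ with the following property. For all $T\in\Omega$, $x\in\mathbb R^d$ and $r\ge1$, there is $y$ with $|y|\le Kr$ such that $T-x$ and $T-y$ have the same tiles meeting $B(0,r)$.

An *oval* $\mathcal O$ is a compact convex body with $0$ in its interior and with $C^\infty$ boundary of positive Gaussian curvature. Put
$$\gamma_2=\frac1{12},\qquad \gamma_d=\frac{d^2-d-1}{d^2+3d+1}\quad(d\ge3),\qquad b=d-1-\gamma_d .$$

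**Theorem 1.** *Let $\Omega$ be linearly repetitive with $\dim H<\infty$. Fix an oval $\mathcal O$, and let $E=x+R\mathcal O$ with $R\ge1$.*

*(a) There is $\gamma=\gamma(\Omega)>0$ such that $e(P,E)=O(R^{d-1-\gamma})$ for every patch $P$.*

*(b) For every $P$ there are real numbers $c_{ij}(P)$ such that, with $e_1,\dots,e_d$ the standard basis,*
$$e(P,E)=\sum_{i=1}^k\sum_{j=1}^d c_{ij}(P)\big(N_{P_i}(E+e_j)-N_{P_i}(E)\big)+O(R^{b}).$$

In the plane the last error is $O(R^{11/12})$. Curvature cannot be dropped, as squares in a pattern of alternating black and white columns show. Linear repetitivity cannot be dropped either (Proposition 7).

Theorem 1 follows from a comparison of sharp and smooth averages. A *pattern-equivariant (PE) measure of range $r$* is a translation-covariant family $\omega=(\omega_T)_{T\in\Omega}$ of complex Radon measures such that the restriction of $\omega_T$ to any bounded set is determined by the tiles within distance $r$ of that set. Examples are Lebesgue measure and $\nu_P(E)=N_P(E)$. Finite local complexity gives $|\omega_T|(B(x,1))\lesssim1$. Define
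$$S_{\omega,q}(r)=\sup\big\{|\omega_T(u(\cdot/r))| : T\in\Omega,\ u\in C_c^\infty(B(0,1)),\ \|u\|_{C^q}\le1\big\},$$
$$D_\omega(R)=\sup\big\{|\omega_T(B)| : T\in\Omega,\ B\text{ a ball of radius at most }R\big\}.$$

**Theorem 2.** *Let $\Omega$ be linearly repetitive. Fix a PE measure $\omega$, an integer $q\ge0$ and an oval $\mathcal O$. For $R\ge1$,*
$$|\omega_T(x+R\mathcal O)|\lesssim R^b\Big(1+\sum_{1\le 2^j\le R}2^{-jb}S_{\omega,q}(2^j)\Big).$$

Note that $\gamma_d\to1$ as $d\to\infty$. For $d\ge3$ the saving in Theorem 2 cannot exceed $1$. Indeed, $\mathbb Z^d$ has bounded smooth discrepancy, while some spheres of radius $\asymp R$ contain $\gtrsim R^{d-2}$ lattice points. We do not claim that $\gamma_d$ is optimal for fixed $d$.

Call $\Omega$ *self-similar* if it is the space of a primitive substitution $\sigma$ whose expansion $\Lambda$ is a similarity of ratio $\lambda>1$. Then $\Omega$ is linearly repetitive [Sk], $\dim H<\infty$ [AP], and $\sigma:\Omega\to\Omega$ is onto [BS, §2].

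Let $A$ be the action of $\sigma$ on $H$. Each PE measure has a class $[\omega]\in H$ (§2). Let $H_0$ be the space of classes of density zero, and let $\lambda^{a_2}$ be the spectral radius of $A$ on $H_0$, allowing $a_2=-\infty$. By the Jordan normal form,
$$\|A^n[\omega]\|\asymp n^m\lambda^{an}$$
for some $a$ and some integer $m\ge0$. We put $a=-\infty$ if $A^n[\omega]$ is eventually zero.

**Theorem 3.** *Let $\Omega$ be self-similar and put $a_*=\max(b,a_2-1)$. Then $a_*<d-1$, and the following hold as $R\to\infty$.*

*(a) If $a>a_*$, then $D_\omega(R)\asymp R^a(\log R)^m$.*

*(b) If $a\le a_*$, then $D_\omega(R)=O(R^{a_*+\varepsilon})$ for every $\varepsilon>0$. If $\max(a,a_2-1)<b$, then $D_\omega(R)=O(R^b)$.*

Applied to $\nu_P-\operatorname{freq}(P)\,dx$, this gives the exact order of the error in [S1, Theorem 3] above, at, and some way below the critical modulus.

Call $\omega_T$ *well-balanced* if $|\omega_T(U)|\lesssim|\partial U|$ for all finite unions $U$ of cubes $n+[0,1)^d$, $n\in\mathbb Z^d$. Unions of tiles give the same notion, since either kind of region approximates the other within a bounded distance of its boundary. Call $[\omega]$ *asymptotically negligible* if a smooth representative is the divergence of a vector field that is a uniform limit, with all derivatives, of smooth PE fields. Let $H_<$ be the sum of the generalized eigenspaces of $A$ for eigenvalues of modulus less than $\lambda^{d-1}$.

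**Theorem 4.** *For self-similar $\Omega$ and a PE measure $\omega$, the following are equivalent:*

1. *$[\omega]\in H_<$;*
2. *$D_\omega(R)=O(R^{d-1-\varepsilon})$ for some $\varepsilon>0$;*
3. *$D_\omega(R)=o(R^{d-1})$;*
4. *$\omega_T$ is well-balanced for some, equivalently every, $T$;*
5. *$[\omega]$ is asymptotically negligible.*

*Consequently, the least number of patches for which Sadun's theorem holds with real coefficients is $\dim(H/H_<)$. Also, the marked points of $T$ are a bounded displacement of a lattice if and only if $[\nu-\varrho\,dx]\in H_<$, where $\nu$ is their counting measure and $\varrho$ their density.*

The implication $4\Rightarrow5$ is the Kelly–Sadun conjecture for self-similar tilings. Proposition 8 disproves the general conjecture.

**Examples.** The equithirds tiling has $\lambda=3$ and eigenvalues $9,1,1,1$ on $H$ [S1]. One control patch therefore suffices in place of four, and every patch satisfies
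$$N_P(B(x,R))=\operatorname{freq}(P)\pi R^2+O(R^{11/12}).$$
The chair tiling has $\lambda=2$ and $A=\operatorname{diag}(4,2,2)$, and its discrepancy reaches $R\log R$ on certain polygons [KS]. On discs, the discrepancy of each patch is either of exact order $R$ or $O(R^{11/12})$.

## 2. Cohomology and smooth averages

Write $u_t=t^{-d}u(\cdot/t)$ for dilated kernels. Fix real $\kappa,\rho\in C_c^\infty(B(0,1/2))$ of integral $1$. We take $\kappa$ nonnegative and radially decreasing, and $\rho$ even with vanishing moments of orders $1,\dots,d$. Put $\varphi=\rho*\rho$.

Let $\mathcal A$ be the space of smooth PE functions. By [KP],
$$H\cong\mathcal A/\operatorname{div}(\mathcal A^d).$$
Integration over tiles identifies this with the cochain description used by Sadun ([S2], [KS, §2]).

Define $[\omega]=[\omega*\varphi]$. The identity
$$f(x)-f(x-y)=\operatorname{div}_x\int_0^1 y\,f(x-sy)\,ds$$
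shows that this agrees with the usual class on $\mathcal A$. It also shows that $[\omega*\mu]=\mu(\mathbb R^d)[\omega]$ for every compactly supported finite measure $\mu$. In particular, $[\nu_P]$ is the indicator class of $P$.

Suppose that $f\in\mathcal A$ has range at most $r$. Let $Q$ run over the finitely many types of patch consisting of a distinguished tile $t_Q$ and all tiles within distance $r$ of it. Cutting $f$ along the tiles gives
$$[f]=\sum_Q\Big(\int_{t_Q}f\Big)[\nu_Q],\qquad\text{so}\qquad \|[f]\|\le C_r\|f\|_\infty. \tag{2.1}$$
Thus the classes $[\nu_P]$ span $H$.

Write $\omega\prec r^a$ if $S_{\omega,q}(r)\lesssim r^a$ for some $q$ and all $r\ge1$. Always $\omega\prec r^d$. Integration by parts and Taylor's formula give two rules.

* If $f\in\mathcal A$ and $f\prec r^a$, then $\partial_jf\prec r^{a-1}$.
* If $\omega\prec r^a$ and $\mu$ is a compactly supported finite measure whose moments of order less than $j$ vanish, then $\omega*\mu\prec r^{a-j}$.

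We use a theorem of Lagarias and Pleasants [LP, §§5–6]. In a linearly repetitive tiling, for each patch $P$ there is $\eta_0>0$ such that
$$N_P(Q)=\operatorname{freq}(P)r^d+O(r^{d-\eta_0})$$
uniformly over axis-parallel cubes $Q$ of side $r\ge1$. In particular, every PE measure has a density, which depends only on its class.

Call $\eta\in[0,1]$ *admissible* if every PE measure of density zero is $\prec r^{d-\eta}$. Clearly $0$ is admissible.

**Lemma 5.** *Let $\Omega$ be linearly repetitive with $\dim H<\infty$. If $\eta$ is admissible and $[\omega]=0$, then $\omega\prec r^{d-1-\eta}$. Moreover, some $\eta>0$ is admissible.*

*Proof.* Write $\omega*\varphi=\operatorname{div}V$, and subtract a constant so that the components of $V$ have density zero. Then $\omega=\omega*(\delta_0-\varphi)+\operatorname{div}V$, and the two rules give the first assertion.

Let $\omega_i=\nu_{P_i}-\operatorname{freq}(P_i)\,dx$. Approximate $u(\cdot/r)$ by constants on cubes of side $\sqrt r$. The Lagarias–Pleasants theorem gives
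$$S_{\omega_i,1}(r)\lesssim r^{d-\eta_0/2}+r^{d-1/2}.$$
Every PE measure of density zero is a linear combination of the $\omega_i$ plus a measure of class zero. The latter is $\prec r^{d-1}$ by the first assertion with $\eta=0$. ∎

## 3. Cancellation along a curved boundary

We cut the boundary into nearly flat plates, as in Córdoba's work on spherical multipliers [C]. Linear repetitivity is then used twice: first to move all plates into one ball, and then to move pieces of them into a much smaller ball. Because the plates point in different directions, few pieces of the same plate can overlap after the second move. An $L^2$ estimate turns this into a power saving.

Put
$$\beta=\frac{d^2-d-1}{4(d+1)}.$$

**Proposition 6.** *Fix an oval $\mathcal O$, a constant $K$, and $\psi\in C_c^\infty$ whose moments of order at most $d$ vanish. Let $g$ be continuous, let $r_0\ge1$, and assume for all $r\ge r_0$ that:*

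*(H1) for every $x$ there is $y$ with $|y|\le Kr$ and $g(x+z)=g(y+z)$ for $|z|\le r$;*

*(H2) $\int_{B(0,r)}|g|^2\le G^2r^d$.*

*If $E=x+R\mathcal O$ and $R^{d/(2d+2)}\ge r_0$, then*
$$\Big|\int g\,(1_E*\psi)\Big|\le C(\mathcal O,K,\psi)\,G\,R^{d-1-\beta}.$$

*Proof.* For bounded $R$, this follows from (H1), (H2) and Cauchy–Schwarz. Assume that $R$ is large, and put
$$L=R^{1/2},\qquad N=L^{1/(d+1)},\qquad \ell=N^d .$$
Then $L=N\ell$ and $\ell\ge r_0$.

A test function whose moments of order at most $d$ vanish is a sum of derivatives of order $d+1$ of test functions. Hence $\psi=\sum_{|\alpha|=d}\partial^\alpha\psi^{(\alpha)}$, with $\psi^{(\alpha)}\in C_c^\infty$ of integral zero. It suffices to fix $\alpha$ and bound $\int g\,\partial^\alpha F$, where $F=1_E*\psi^{(\alpha)}$. This function is supported within distance $O(1)$ of $\partial E$.

Fix $\chi\in C_c^\infty$ with $\sum_{n\in\mathbb Z^d}\chi(\cdot-n)=1$.

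**Step 1: plates.** Multiplying by the functions $\chi(\cdot/L-n)$, write $F=\sum_pF_p$ with $O(L^{d-1})$ nonzero terms. For each $p$, choose a point of $\partial E$ within $O(1)$ of $\operatorname{supp}F_p$, and let $\theta_p$ be the outer unit normal there. The inverse Gauss map of $\mathcal O$ is Lipschitz and $R/L=L$. Therefore
$$\text{each spherical cap of radius }1/L\text{ contains }\theta_p\text{ for }O(1)\text{ indices }p. \tag{3.1}$$

Use coordinates $(x',x_d)$ centred at the chosen point, with last axis $\theta_p$. Within distance $O(L)$, the set $E$ is $\{x_d\le h(x')\}$, where $h(x')=Rh_p(x'/R)$. Here $h_p$ has uniformly bounded derivatives, and both $h_p$ and its gradient vanish at $0$. Thus $|\nabla^jh|\lesssim_jL^{-j}$ on this region for all $j\ge0$. Moreover,
$$F(x)=\int Z\big(y',x_d-h(x'-y')\big)\,dy',\qquad Z(y',v)=\int_v^\infty\psi^{(\alpha)}(y',y_d)\,dy_d .$$
It follows that $F_p$ is supported in the intersection of a ball of radius $O(L)$ with a slab of width $O(1)$ normal to $\theta_p$. By the chain rule,
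$$|\partial_{\theta_p}^{\,i}\nabla_\perp^{\,j}F_p|\lesssim_{i,j}L^{-j}, \tag{3.2}$$
where $\nabla_\perp$ denotes differentiation perpendicular to $\theta_p$.

By (H1), we can translate each $F_p$ into $B(0,CL)$ without changing $\int g\,\partial^\alpha F_p$. We do so and keep the notation.

**Step 2: pieces.** Put $\chi_n=\chi(\cdot/\ell-n)$. Only indices with $|n|\lesssim N$ are relevant. By (H1), choose $\tau_n=\ell n+O(\ell)$ such that $g(x)=g(x-\tau_n)$ on $\operatorname{supp}\chi_n$. These vectors do not depend on $p$.

Let $I_p=\{n:\chi_nF_p\ne0\}$, so that $|I_p|\lesssim N^{d-1}$. Define
$$\Phi_p=\sum_{n\in I_p}(\chi_nF_p)(\cdot+\tau_n).$$
All the $\Phi_p$ are supported in one ball $B(0,C\ell)$. With $g_0=g1_{B(0,C\ell)}$, we have
$$\int g\,\partial^\alpha F=\sum_p\int g_0\,\partial^\alpha\Phi_p. \tag{3.3}$$

Let $J_p$ be the number of ordered pairs $(n,n')\in I_p^2$ whose summands in $\Phi_p$ have intersecting supports. Since $F_p$ lies in a slab of bounded width, such a pair satisfies
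$$|(\tau_n-\tau_{n'})\cdot\theta_p|\lesssim1. \tag{3.4}$$

For a sufficiently large constant $C_1$, we have $|\tau_n-\tau_{n'}|\asymp\ell|n-n'|\lesssim L$ whenever $|n-n'|>C_1$. For such a pair, (3.4) confines $\theta_p$ to a band of width $O(1/(\ell|n-n'|))$. By (3.1), this happens for $O(L^{d-1}/(\ell|n-n'|))$ indices $p$. The pairs with $|n-n'|\le C_1$ contribute $O(N^{d-1})$ to each $J_p$. Since $d\ge2$ and $\ell=N^d$,
$$\sum_pJ_p\lesssim L^{d-1}\Big(N^{d-1}+\frac1\ell\sum_{\substack{n\ne n'\\ |n|,|n'|\lesssim N}}\frac1{|n-n'|}\Big)\lesssim L^{d-1}\Big(N^{d-1}+\frac{N^{2d-1}}\ell\Big)\lesssim (LN)^{d-1}. \tag{3.5}$$

**Step 3: a weighted $L^2$ estimate.** Let $\xi_\perp$ be the component of $\xi$ perpendicular to $\theta_p$, and put
$$w_p(\xi)=\big(1+|\xi\cdot\theta_p|^2+\ell^2|\xi_\perp|^2\big)^{2d}.$$
Each summand of $\Phi_p$ has support of volume $O(\ell^{d-1})$. By (3.2) and $1\le\ell\le L$, its derivatives $\partial_{\theta_p}^i(\ell\nabla_\perp)^j$ are $O(1)$. Plancherel's theorem and expansion of the square give
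$$\int|\widehat\Phi_p|^2w_p\lesssim\sum_{i+j\le2d}\|\partial_{\theta_p}^i(\ell\nabla_\perp)^j\Phi_p\|_2^2\lesssim\ell^{d-1}J_p. \tag{3.6}$$

Fix $\xi\ne0$. By (3.1), the number of $p$ with $\ell|\xi_\perp|\le2^j$ is $O(1+(2^jN/|\xi|)^{d-1})$. Also
$$w_p\ge(1+|\xi|^2)^d(1+\ell^2|\xi_\perp|^2)^d .$$
Summing over $j\ge0$ gives
$$|\xi|^{2d}\sum_p\frac1{w_p(\xi)}\lesssim\frac{|\xi|^{2d}}{(1+|\xi|^2)^d}\Big(1+\frac{N^{d-1}}{|\xi|^{d-1}}\Big)\lesssim N^{d-1}. \tag{3.7}$$

Apply Plancherel's theorem to (3.3), followed by Cauchy–Schwarz in $(p,\xi)$. By (3.5)–(3.7) and (H2),
$$\Big|\int g\,\partial^\alpha F\Big|^2\lesssim\ell^{d-1}(LN)^{d-1}\cdot N^{d-1}\|g_0\|_2^2\lesssim G^2L^{3(d-1)}\ell=G^2R^{2(d-1-\beta)}.\qquad∎$$

## 4. Proofs of Theorems 2 and 1

*Proof of Theorem 2.* We may assume that $R$ is large. Write $E=x+R\mathcal O$ and $S=S_{\omega,q}$.

**One scale.** Let $\psi$ be as in Proposition 6, and let $u\in C_c^\infty(B(0,1))$ be even. Put $g(y)=(\omega_T*u_t)(ty)$. Then
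$$\omega_T(1_E*\psi_t*u_t)=t^d\int g\,(1_{E/t}*\psi).$$
Linear repetitivity gives (H1) with $r_0=\max(1,1/t)$ and a constant independent of $t$. The requirement $(R/t)^{d/(2d+2)}\ge r_0$ holds for $R^{-d/(d+2)}\le t\le R$.

If $t\ge1$, then $|g|\lesssim t^{-d}S(t)$. If $t\le1$, then $\omega_T*u_t$ is $O(t^{-d})$ and has bounded $L^1$ norm on unit balls, so (H2) holds with $G\lesssim t^{-d/2}$. Therefore
$$|\omega_T(1_E*\psi_t*u_t)|\lesssim
\begin{cases}(R/t)^{d-1-\beta}S(t),&1\le t\le R,\\[2pt]
R^{d-1-\beta}\,t^{1+\beta-d/2},&R^{-d/(d+2)}\le t\le1.\end{cases} \tag{4.1}$$

**Summing the scales.** Let $s\le1$ be the least integer power of $2$ with $s\ge R^{-\gamma_d}$. We have $\gamma_d\le\beta$ and $\gamma_d<d/(d+2)$. All sums over $t$ below run over powers of $2$. We claim that
$$\sum_{s\le t\le1}R^{d-1-\beta}t^{1+\beta-d/2}\lesssim R^b. \tag{4.2}$$
For $d=2$, the exponent of $t$ is positive and $\beta=\gamma_2$. For $d\ge3$, the exponent is negative, and $\gamma_d(d/2-\beta)=\beta$ shows that the term $t=s$ has order $R^b$. This proves (4.2).

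Let $\pi=\kappa_s*\kappa_s$, a probability density supported in $B(0,s)$. Since $\varphi-\varphi_2=(\rho-\rho_2)*(\rho+\rho_2)$, for every dyadic $v\ge s$ we have
$$\pi=(\kappa-\kappa*\varphi)_s*\kappa_s+\sum_{s\le t<v}\pi*(\rho-\rho_2)_t*(\rho+\rho_2)_t+\pi*\varphi_v. \tag{4.3}$$
Both $\kappa-\kappa*\varphi$ and $\rho-\rho_2$ have vanishing moments of order at most $d$. Convolution with $\pi$ only averages over translates of $E$. Thus (4.1) applies to every term of (4.3) except the last.

Take $v\in(R/2,R]$. The last term then contributes at most $\operatorname{vol}(E)\|\omega_T*\varphi_v\|_\infty\lesssim S(v)$. Using (4.2) and $d-1-\beta\le b$, we obtain
$$|\omega_T(1_E*\pi)|\lesssim R^b+\sum_{1\le t\le R}(R/t)^bS(t). \tag{4.4}$$

**Removing the smoothing.** Choose $C_0$ with $B(0,1)\subset C_0\mathcal O$, and put $E^\pm=x+(R\pm C_0s)\mathcal O$. By convexity,
$$|1_E-1_E*\pi|\le(1_{E^+}-1_{E^-})*\pi .$$
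The total variation $|\omega|$ is also a PE measure. Apply (4.3) with $v=1$ to $|\omega|$ and the sets $E^\pm$. By (4.1) and (4.2), all terms but the last contribute $O(R^b)$ in total. Hence
$$|\omega_T|\big((1_{E^+}-1_{E^-})*\pi\big)\lesssim R^b+\operatorname{vol}(E^+\setminus E^-)\,\big\||\omega_T|*\varphi\big\|_\infty\lesssim R^b+sR^{d-1}\lesssim R^b .$$
Together with (4.4), this proves the theorem. ∎

*Proof of Theorem 1.* The measure $\omega=\nu_P-\sum_ic_i(P)\nu_{P_i}$ has class zero. By Lemma 5, $\omega\prec r^{d-1-\eta}$ for some $\eta=\eta(\Omega)>0$. Theorem 2 gives (a) with any $\gamma<\min(\eta,\gamma_d)$.

For (b), write $\omega*\varphi=\sum_j\partial_jV_j$ with real $V_j\in\mathcal A$. Expanding the class of each $V_j$ in the basis gives
$$V_j=\sum_ic_{ij}\,\nu_{P_i}*\varphi+\operatorname{div}W_j,\qquad W_j\in\mathcal A^d,\quad c_{ij}\in\mathbb R.$$
Put $\omega'=\omega-\sum_{i,j}c_{ij}\,\nu_{P_i}*(\delta_{-e_j}-\delta_0)$. Then
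$$\omega'=\omega*(\delta_0-\varphi)+\sum_{i,j}c_{ij}\,\nu_{P_i}*(\partial_j\varphi-\delta_{-e_j}+\delta_0)+\sum_j\partial_j\operatorname{div}W_j .$$
The measures in parentheses have vanishing moments of orders $0$ and $1$, so $\omega'\prec r^{d-2}$. Since $d-2<b$, Theorem 2 gives $\omega'_T(E)=O(R^b)$. This is (b). ∎

## 5. Self-similar tilings

Define $(\mathcal L\omega)_T(U)=\omega_{\sigma T}(\Lambda U)$. If $\omega$ has range $r$, then $\mathcal L\omega$ is a PE measure of range $r/\lambda$. The operator $\mathcal L$ preserves divergences and multiplies densities by $\lambda^d$. It induces $A$ on $H$, and $[\mathcal L\omega]=A[\omega]$.

We need two estimates for smooth averages. They use cohomological renormalization in the spirit of [ST, T]. The threshold $a_2-1$ has a mean-square counterpart in [R].

**Lower bound.** The functions $(\mathcal L^n\omega)*\kappa$ have range bounded independently of $n$. By (2.1),
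$$\|A^n[\omega]\|\lesssim\sup_T|\omega_T(\kappa(\cdot/\lambda^n))|\lesssim\min\big(S_{\omega,q}(\lambda^n),\,D_\omega(\lambda^n)\big). \tag{5.1}$$
For the bound by $D_\omega$, write $\kappa$ as an integral of the indicators of its superlevel sets, which are balls.

**Upper bound.** Let $\eta$ be admissible and put $a'=d-1-\eta$. Choose a linear map $h\mapsto f_h\in\mathcal A$ with $[f_h]=h$. Then $\mathcal Lf_h=f_{Ah}+v_h$, where $v_h$ has class zero and depends linearly on $h$. For $h=[\omega]$, write $\omega=f_h+v$ with $[v]=0$. Induction gives
$$\mathcal L^n\omega=f_{A^nh}+\mathcal L^nv+\sum_{j<n}\mathcal L^{n-1-j}v_{A^jh}.$$

By Lemma 5 and finite-dimensionality, there is $q$ such that
$$S_{v,q}(r)\lesssim r^{a'},\qquad S_{v_{h'},q}(r)\lesssim\|h'\|r^{a'}\quad(h'\in H).$$
Evaluate the formula for $\mathcal L^n\omega$ on test functions supported in the unit ball with bounded $C^q$ norm. Since $\sigma$ is onto and $\Lambda/\lambda$ is orthogonal, we obtain
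$$S_{\omega,q}(r)\lesssim\lambda^{na'}+\sum_{j=0}^n\|A^jh\|\,\lambda^{(n-j)a'}\qquad(\lambda^{n-1}<r\le\lambda^n). \tag{5.2}$$

*Proof of Theorem 3.* Some $\eta>0$ is admissible, so (5.1), applied to classes in $H_0$, gives $a_2<d$. Hence $a_*<d-1$.

Now use (5.2) with $\eta=0$. It shows that every PE measure of density zero is $\prec r^{\max(a_2,d-1)+\varepsilon}$. Thus every $\eta$ with $0\le\eta<\min(1,d-a_2)$ is admissible. We may therefore take $a'$ in (5.2) arbitrarily close to $\max(d-2,a_2-1)$, which is at most $a_*$.

If $a>a_*$, choose $a'<a$. Then (5.2) gives $S_{\omega,q}(r)\lesssim r^a(\log 2r)^m$. As $a>b$, Theorem 2 gives the same upper bound for $D_\omega$. The lower bound follows from (5.1) and the monotonicity of $D_\omega$.

In every case, (5.2) gives
$$\omega\prec r^{\max(a,\,d-2,\,a_2-1)+\varepsilon}. \tag{5.3}$$
Since $d-2<b$, Theorem 2 now gives (b). ∎

*Proof of Theorem 4.* Theorem 3 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. A class $h$ lies in $H_<$ exactly when $\|A^nh\|=o(\lambda^{n(d-1)})$. So (5.1) gives $3\Rightarrow1$.

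$1\Rightarrow5$. By (5.3), $\omega\prec r^{d-1-\varepsilon}$ for some $\varepsilon>0$. Write $\varphi-\varphi_2=\operatorname{div}\zeta$ with $\zeta$ smooth and compactly supported. The PE field $t\,\omega*\zeta_t$ and each of its derivatives are $O(t^{-\varepsilon})$ for $t\ge1$. Also $\omega*\varphi_t\to0$ uniformly as $t\to\infty$. Telescoping gives the required formula
$$\omega*\varphi=\operatorname{div}\sum_{j\ge0}2^j\,\omega*\zeta_{2^j}.$$

$5\Rightarrow4$, for every $T$. We have $\omega_T(U)=\int_U\omega_T*\varphi+O(|\partial U|)$. Apply the divergence theorem to the bounded field.

$4\Rightarrow1$, assuming 4 for one $T$. Put $f=\omega*\kappa$. We first show that
$$\Big|\int f_Tw\Big|\lesssim\|\nabla w\|_1\qquad(w\in C_c^\infty). \tag{5.4}$$
We may take $w$ real. Put $u=w*\kappa$, and let $\bar u$ equal $u(n)$ on $n+[0,1)^d$. Then
$$|\omega_T(u-\bar u)|\lesssim\sum_n\sup_{B(n,d)}|\nabla u|\lesssim\|\nabla w\|_1 .$$
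Applying well-balancedness to the level sets of the positive and negative parts of $\bar u$ gives
$$|\omega_T(\bar u)|\lesssim\sum_{|n-n'|=1}|u(n)-u(n')|\lesssim\|\nabla w\|_1 .$$
This proves (5.4). By Hahn–Banach, $f_T=\operatorname{div}V$ as distributions for some $V\in L^\infty$.

For $r=\lambda^n$, put
$$g_n=r\,f_T*\kappa_r=\sum_jV_j*(\partial_j\kappa)_r,\qquad \epsilon_n=\|g_n\|_\infty .$$
The functions $g_n$ are uniformly bounded and have Lipschitz constants $O(1/r)$. Each value of $g_n$ is determined by a patch of radius $O(r)$. By linear repetitivity, every ball of radius $Cr$ therefore contains a ball of radius $c\epsilon_nr$ on which $|g_n|\ge\epsilon_n/4$. Consequently, uniformly in $n$,
$$\liminf_{X\to\infty}X^{-d}\int_{B(0,X)}|g_n|^2\gtrsim\epsilon_n^{d+2}.$$

On the other hand, $\sum_{n\ge0}|\widehat{\nabla\kappa}(\lambda^n\xi)|^2$ is bounded in $\xi$, since $\widehat{\nabla\kappa}$ is a Schwartz function vanishing at $0$. For $X\ge\lambda^{n_0}$, Plancherel's theorem applied to $V1_{B(0,2X)}$ gives
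$$\sum_{n\le n_0}\int_{B(0,X)}|g_n|^2\lesssim X^d\|V\|_\infty^2,$$
with a constant independent of $n_0$. Hence $\sum_n\epsilon_n^{d+2}<\infty$, and so $\epsilon_n\to0$.

By minimality, the supremum $\epsilon_n$ is the same for all tilings in $\Omega$. The first inequality of (5.1), applied to $f$, yields
$$\|A^n[\omega]\|\lesssim\lambda^{n(d-1)}\epsilon_n=o(\lambda^{n(d-1)}).$$
This proves 1.

Finally, the classes $[\nu_P]$ span $H$, and $H_<$ is invariant under complex conjugation. By $1\Leftrightarrow4$, a family of patches controls all patch counts up to a boundary error exactly when its classes span $H/H_<$. This gives the least number of control patches.

The last assertion follows from $1\Leftrightarrow4$ and Laczkovich's theorem [La]: a Delone set with counting measure $\nu$ is a bounded displacement of a lattice of density $\varrho$ if and only if $\nu-\varrho\,dx$ is well-balanced. ∎

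Kelly and Sadun state their conjecture for cochains. It says that a well-balanced PE $d$-cochain is the coboundary of a *weakly PE* cochain, meaning a uniform limit of PE cochains. To obtain this form from Theorem 4, represent the cochain by smooth bumps inside the tiles and take the fluxes of the field in 5 through the faces.

## 6. Two counterexamples

**Proposition 7.** *There is a minimal, uniquely ergodic planar tiling space with $k=1$ in which Sadun's error on discs of radius $R$ is not uniformly $o(R)$.*

*Proof.* Let $W_0$ consist of three unit squares, coloured grey, black and white, and marked at their centres. Let $w_0$ be the grey one.

Suppose we have a set $W_n$ of square blocks of side $m_n$, with a distinguished block $w_n$. Let $W_{n+1}$ consist of all $N_n\times N_n$ arrays of these blocks such that:

* the outer ring consists of copies of $w_n$;
* the interior consists of the blocks of $W_n\setminus\{w_n\}$, each used equally often.

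Choose any $w_{n+1}\in W_{n+1}$. Take $N_0=4$, so that $|W_1|=6$. For $n\ge1$, choose $N_n$ so that $(N_n-2)^2/(|W_n|-1)$ is an integer at least $10N_n$, and so that $\prod_{n\ge1}(1-2/N_n)^2\ge1/2$.

Let $\Omega$ consist of the tilings all of whose patches occur in blocks. Every level-$n$ block occurs in every level-$(n+1)$ block, so $\Omega$ is minimal. By induction, the rings make the decomposition at each level locally recognizable.

Let $P$ have diameter less than $m_n$. The number of its occurrences marked in a level-$(n+1)$ block depends only on that block, which is always surrounded by copies of $w_n$. The number marked in a level-$(n+2)$ block is therefore constant. It follows that $\Omega$ is uniquely ergodic and that $[\nu_P]$ is a multiple of $[dx]$. Thus $k=1$. With the black tile as control patch, the error for the white tile is $e=N_{\rm white}-N_{\rm black}$.

In a square of side $m_n$, call a level-$1$ position *free* if it lies in no ring block of level $1,\dots,n-1$. At least half the positions are free. Since $1/2+\pi/4>1$, the inscribed disc contains $\gtrsim m_n^2$ free positions when $n$ is large.

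Say that a circle *splits* a position if it separates the centres of its four inner tiles. With $O(1)$ exceptions, each position is split by the circles concentric with the square for an interval of radii of length at least $1/2$. By averaging, some such circle of radius $R\le m_n/2$ splits $\gtrsim m_n$ free positions. Necessarily $R\asymp m_n$.

At each split free position, the five blocks of $W_1\setminus\{w_1\}$ give at least two different contributions to $e$. Any choices of these blocks extend to a block of $W_n$. Indeed, working upwards through the levels, an $N_j\times N_j$ array has at most $8N_j$ prescribed entries, all interior and all different from $w_j$. It thus has at least two completions, one of which differs from $w_{j+1}$.

Unsplit positions contribute zero to $e$, and non-free positions contribute the same amount in every completion. Choosing first all the largest contributions and then all the smallest gives two values of $e$ that differ by $\gtrsim R$. ∎

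**Proposition 8.** *The Kelly–Sadun conjecture is false. There is an aperiodic repetitive tiling by black and white unit squares with a well-balanced PE $2$-cochain that is not the coboundary of a weakly PE cochain.*

*Proof.* Put $M_0=4$, $M_n=M_{n-1}^3$ and $L_n=3M_{n-1}$. For $n\ge1$, define a periodic family of vertical segments by
$$Y_n=\{(M_n/2,\ M_n/2+y):y=0,\dots,L_n-1\}+M_n\mathbb Z^2 .$$
Colour black the squares indexed by $Y=\bigcup_nY_n$. For $m>n$, the set $Y_m$ lies in columns whose index is divisible by $M_n$. Hence its distance from $Y_n$ is at least $M_n/2$.

If $M_n>8r$, the pattern in $[-r,r]^2$ involves only levels below $n$, and it recurs at every point of $(M_n/4,0)+M_n\mathbb Z^2$. Thus the tiling is repetitive. A period must preserve the segments of each length, so it lies in every $M_n\mathbb Z^2$ and is zero.

Consider the PE cochain
$$c=1_Y-\sum_n\frac{L_n}{M_n^2}=\sum_nc_n,\qquad c_n=1_{Y_n}-\frac{L_n}{M_n^2}.$$

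**The cochain is well-balanced.** The oriented boundary of a finite union of squares splits into simple cycles. It is therefore enough to treat a region $U$ bounded by a simple cycle, of length $p$ say.

On each square of the $M_n$-grid, $c_n$ has sum zero and total variation at most $2L_n$. The cycle meets $O(1+p/M_n)$ such squares. Hence
$$\sum_{L_n\le p}|c_n(U)|\lesssim\sum_{L_n\le p}\Big(L_n+\frac{pL_n}{M_n}\Big)\lesssim p .$$

Among the levels with $L_n>p$, the separation above shows that $U$ meets at most one segment, in at most $p$ squares. The constant terms of those levels contribute at most
$$p^2\sum_{L_n>p}\frac{L_n}{M_n^2}\le p\sum_n\frac{L_n^2}{M_n^2}\lesssim p .$$
Thus $|c(U)|\lesssim p$.

**It is not a weakly PE coboundary.** Put $M=M_{n-1}$ and
$$U_n=(M_n/2,\,M_n/2)+[-M/2,M/2)\times[M,2M).$$
This square contains the middle third of one segment of $Y_n$. Lower levels contribute zero by periodicity, so
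$$c(U_n)=M-M^2\sum_{m\ge n}\frac{L_m}{M_m^2}=M-o(1).$$

For large $n$, corresponding edges on opposite sides of $U_n$ have identical surroundings out to distance $M/4$. A weakly PE $1$-cochain takes values on such pairs of edges that differ by $o(1)$, uniformly. Its coboundary therefore has sum $o(M)$ on $U_n$, and cannot equal $c$. ∎
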